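\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\exEnd}{\hfill$\diamondsuit$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tdw}{\operatorname{tdw}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\wt}{\operatorname{wt}}

\title{Factoring tropical polynomials into factors of bounded degree}
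\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem of deciding whether a formal tropical polynomial in one variable is a product of polynomials of degree at most $k$. Zhou \cite{Zho26} asked whether this problem is fixed-parameter tractable in $k$ or is W[1]-hard. We prove three results. (1) The problem is strongly NP-complete for every fixed $k\geq5$, even when all coefficients are finite. This answers Zhou's question, and it excludes even running times of the form $n^{\varphi(k)}$ unless $\mathrm{P}=\mathrm{NP}$. (2) The problem is fixed-parameter tractable in $k$ together with the number of distinct tropical roots. In particular, for Boolean polynomials it is fixed-parameter tractable in $k$ alone. (3) The problem can be solved in polynomial time for $k\leq2$.
\end{abstract}

\maketitle

\section{Introduction}

A tropical polynomial in one variable can be regarded as a piecewise linear function or as a sequence of coefficients. As a function it always splits into linear factors, one for each tropical root \cite{CM80}. As a sequence it carries more information, since the terms lying above the Newton polygon do not affect the function. In the semiring $\T[x]$ of formal polynomials there are irreducible elements of every positive degree, and factorization is not unique.

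Multiplication in $\T[x]$ is $(\min,+)$ convolution, a basic operation in discrete optimization. To measure how far a polynomial $f$ is from splitting, Zhou \cite{Zho26} introduced its \emph{tropical decomposition width}
$$\tdw(f)=\min\Big\{\max_j\deg f_j\;:\;f=f_1\cdots f_s\Big\}.$$
Polynomials of small width can be multiplied quickly: if two polynomials of degree at most $n$ have width at most $k$, then their product can be found in time $O(nk^2)$ \cite{Zho26}.

One would therefore like to recognize the polynomials of small width. Computing the width is NP-hard \cite{Zho26}, and so is deciding whether there is any nontrivial factorization \cite{KR05}. These results allow the degrees of the factors to grow with the input, whereas the multiplication algorithm is of most use when they are bounded. The first open problem listed in \cite{Zho26} asks for the complexity of deciding whether $\tdw(f)\leq k$: can this be done in time $\varphi(k)n^{O(1)}$ for some function $\varphi$, or is it W[1]-hard?

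In this paper we answer this question by showing that the problem is already NP-complete for factors of degree five. We also show that hardness for bounded $k$ requires an unbounded number of distinct roots.

\subsection{Results}
An input polynomial is given by the list of all its coefficients, which are rational numbers or $\infty$. Our main result is the following; see Theorem~\ref{thm:hard}.

\begin{theorem}\label{intro:hard}
For every fixed $k\geq5$ it is NP-complete to decide whether $\tdw(f)\leq k$. This remains true when the coefficients of $f$ are nonnegative integers written in unary.
\end{theorem}

Thus the problem is W[1]-hard with parameter $k$. Unless $\mathrm{P}=\mathrm{NP}$, it cannot be solved in time $n^{\varphi(k)}$ for any function $\varphi$. The proof also shows that it is NP-hard to approximate the width within a factor smaller than $4/3$; see Corollary~\ref{coro:gap}.

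Our next result, Theorem~\ref{thm:fpt}, gives a positive answer once the number of edges of the Newton polygon is added as a parameter.

\begin{theorem}\label{intro:fpt}
Let $f$ have $\rho$ distinct roots and bit size $|f|$. One can decide whether $\tdw(f)\leq k$, and find a corresponding factorization if there is one, in time $\varphi(k,\rho)\,|f|^{O(1)}$ for a computable function $\varphi$.
\end{theorem}

This rests on a structure result, Proposition~\ref{prop:normalForm}, which says that all but boundedly many factors can be taken to be supported on the vertices of their Newton polygons, with only boundedly many choices for their multiplicities. It has the following consequence; see Remark~\ref{rmk:smallCoefficients}.

\begin{coro}\label{intro:boolean}
For polynomials with coefficients in $\{0,1,\ldots,M,\infty\}$, deciding whether $\tdw(f)\leq k$ is fixed-parameter tractable in $k+M$. In particular, for Boolean polynomials it is fixed-parameter tractable in $k$.
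\end{coro}

Finally, Proposition~\ref{prop:quadratic} gives a polynomial time algorithm for $k\leq2$ with no restriction on the roots. We do not determine the complexity for the two remaining fixed values $k=3$ and $k=4$.

\subsection{Context in the literature}
The closest earlier work is that of Kim and Roush \cite{KR05} and Zhou \cite{Zho26}. Kim and Roush show that factoring is NP-complete even for Boolean polynomials, that is, those with coefficients in $\{0,\infty\}$. A Boolean polynomial has at most one real root. Together with Theorem~\ref{intro:hard}, this shows that neither parameter in Theorem~\ref{intro:fpt} can be omitted unless $\mathrm{P}=\mathrm{NP}$. The related problem of decomposing a lattice polygon as a Minkowski sum is NP-complete by a theorem of Gao and Lauder \cite{GL01}. For the role of $(\min,+)$ convolution in algorithms we refer to \cite{CMWW19}.

Our algorithms use two known techniques. Lemma~\ref{lemma:proximity} is a one-dimensional form of the proximity argument of Eisenbrand and Weismantel \cite{EW20}; an adjustment argument also underlies the multiplication algorithm of \cite{Zho26}. The second technique is the solution of one-sided tropical linear systems by residuation, for which see \cite[Chapter 3]{But10}. We include the short arguments in both cases.

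\section{Preliminaries}

The \emph{tropical semifield} $\T$ is $\R\cup\{\infty\}$ with minimum as addition and the usual sum as multiplication. We write $t^a$ for the element of $\T$ corresponding to $a$, and $1$ for $t^0$. Sums in $\T[x]$ are written $\oplus$ and products are written by juxtaposition. The symbol $+$ always denotes ordinary addition.

For $f=\bigoplus_i t^{a_i}x^i$ we put $f[i]=a_i$ and $\supp f=\{i: f[i]<\infty\}$. Thus $(fg)[m]=\min_{i+j=m}(f[i]+g[j])$. We write $f\geq g$ if $f[i]\geq g[i]$ for all $i$.

\subsection{Factorizations and selections}
We call $f$ \emph{normalized} if $f[0]=0$. Every polynomial with nonempty support is uniquely a monomial times a normalized polynomial, and this decomposition respects products. Monomials have width at most one. So, for $k\geq1$, it is enough to treat normalized polynomials and normalized factors.

\textbf{Convention:} The polynomials to be factored, and all of their factors, are normalized. Factors equal to $1$ are discarded, so a polynomial of degree $n$ has at most $n$ factors.

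\begin{defi}
A \emph{selection} for a factorization $f=f_1\cdots f_s$ is a tuple $e=(e_1,\ldots,e_s)$ with $e_j\in\supp f_j$. Its \emph{degree} is $\sum_j e_j$ and its \emph{cost} is $\sum_j f_j[e_j]$. The least cost of a selection of degree $m$ is $f[m]$, and a selection attaining it is called \emph{optimal}.
\end{defi}

\begin{lemma}\label{lemma:NP}
Deciding whether $\tdw(f)\leq k$ is in NP.
\end{lemma}
\begin{proof}
A certificate lists the supports of factors $f_1,\ldots,f_s$ of degree at most $k$. These determine the supports of the partial products $g_j=f_1\cdots f_j$, where $g_0=1$. For each $j\geq1$ and $m\in\supp g_j$, the certificate also names an exponent $e$ attaining the minimum in
$$g_j[m]=\min_e\big(g_{j-1}[m-e]+f_j[e]\big).$$
With these choices fixed, the displayed equations and the condition $g_s=f$ become a rational system of linear equations and weak inequalities in the finite coefficients of the $f_j$ and $g_j$. The system has polynomial size, so its feasibility over $\R$ can be tested in polynomial time \cite[Chapter 13]{Sch86}.
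\end{proof}

\subsection{Roots and Newton polygons}
For $\lambda\in\R$ let $\init_\lambda(f)$ be the set of exponents $i$ minimizing $f[i]-\lambda i$. Let $f^-(\lambda)$ and $f^+(\lambda)$ be its smallest and largest elements, and put $\mult_\lambda f=f^+(\lambda)-f^-(\lambda)$. We call $\lambda$ a \emph{root} if this multiplicity is positive. The exponents of the form $f^\pm(\lambda)$ are the \emph{vertices} of $f$.

The \emph{Newton polygon} $N_f$ is the largest convex function on $[0,\deg f]$ with $N_f(i)\leq f[i]$ for all $i$. Its slopes are the roots, and $f[i]=N_f(i)$ at every vertex $i$. Since $f$ is normalized, $N_f(i)$ is the sum of the $i$ smallest roots, counted with multiplicity.

It is immediate from the formula for a product that $\init_\lambda(fg)$ is the sumset $\init_\lambda(f)+\init_\lambda(g)$. Hence $f^-$, $f^+$ and multiplicities are additive under products.

\begin{lemma}\label{lemma:indivisible}
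If $\init_\lambda(f)$ has exactly two elements, then in every factorization of $f$ exactly one factor has $\lambda$ as a root.
\end{lemma}
\begin{proof}
The sumset of two sets of integers, each with at least two elements, has at least three elements.
\end{proof}

\begin{example}\label{ex:cubic}
The polynomial $f=1\oplus x\oplus t^2x^3$ has the simple root $0$ and the double root $1$. By Lemma~\ref{lemma:indivisible}, a nontrivial factorization would have the form $(1\oplus x)(1\oplus t^cx\oplus t^2x^2)$. Such a product has a term of degree two, so $f$ is irreducible. The missing term forces the two roots to lie in the same factor.\exEnd
\end{example}

\subsection{Products of quadratic binomials}

\begin{notation}
For a finite multiset $V$ of real numbers, $\wt V$ is the sum of its elements and $\sigma_r(V)$ is the sum of its $r$ smallest elements. We put $\sigma_r(V)=\infty$ for $r>|V|$, and
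$$E(V)=\prod_{v\in V}(1\oplus t^vx^2)=\bigoplus_{r=0}^{|V|}t^{\sigma_r(V)}x^{2r}.$$
\end{notation}

\begin{lemma}\label{lemma:oddParts}
Let $V=V_1\sqcup\cdots\sqcup V_s$. Let $f_j=E(V_j)\oplus O_j$, where $O_j$ has only odd exponents, and suppose that $f_j$ has the same Newton polygon as $E(V_j)$. Then
$$f_1\cdots f_s=E(V)\oplus\bigoplus_{j=1}^s O_j\,E(V\setminus V_j).$$
\end{lemma}
\begin{proof}
Let $i\neq j$. The terms of $O_iO_j$ have even exponents and lie on or above the Newton polygon of $f_if_j$. The value of this polygon at $2r$ is $\sigma_r(V_i\sqcup V_j)$, so $O_iO_j\geq E(V_i)E(V_j)$. When we expand the product, a summand containing two or more of the $O_j$ is therefore absorbed by a summand containing two fewer.
\end{proof}

\section{Factors of degree five or more}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:hard}
For every fixed $k\geq5$, deciding whether $\tdw(f)\leq k$ is NP-complete, even when $f[0],\ldots,f[\deg f]$ are nonnegative integers written in unary.
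\end{theorem}

The reduction builds on Example~\ref{ex:cubic}. Negative roots will play the role of bins and positive double roots the role of items. Missing terms near the top degree force each bin to share its factor with a prescribed number of items. A single further coefficient then imposes the capacity of every bin at once. The difficulty is that we must write down the polynomial without knowing a packing, so all packings must have the same product. We arrange this by adding one bin whose terms absorb every term that depends on the packing.

\subsection{A packing problem}

\begin{defi}\label{def:packing}
Let $p\geq2$. An instance of \emph{$p$-packing} consists of an integer $m\geq2$, a set $W$ of $pm$ distinct integers greater than $m$, and integers $b_1>\cdots>b_m$. We require that $b_m=\wt D$, where $D$ is the set of the $p$ smallest elements of $W$. A \emph{solution} is a partition $W=T_1\sqcup\cdots\sqcup T_m$ with $|T_j|=p$ and $\wt T_j\leq b_j$ for all $j$.
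\end{defi}

Note that $b_j>m$ for all $j$, and that $T_m=D$ in every solution.

\begin{lemma}\label{lemma:packingHard}
For each fixed $p\geq2$ it is NP-hard to decide whether an instance of $p$-packing, written in unary, has a solution.
\end{lemma}
\begin{proof}
We reduce from Numerical 3-Dimensional Matching. Here we are given an integer $B$ and positive integers $\alpha_i,\beta_i,\gamma_i<B$, for $1\leq i\leq s$, whose total is $sB$. We must decide whether they can be grouped into $s$ triples, each with one number from each list and with sum $B$. This problem is NP-complete when the numbers are written in unary \cite[Problem SP16]{GJ79}.

Put $K=pB$. Take $ps$ items, namely the numbers $K+\alpha_i$, the numbers $(p+1)K+\beta_i$, and $(p-2)s$ copies of $1$. Take $s$ bins with capacities
$$c_i=(p+2)K+(B-\gamma_i+p-2).$$
Suppose that we can place $p$ items in each bin within its capacity. The total of the items equals the total of the capacities, so each bin is filled exactly. The remainders modulo $K$ of any $p$ items sum to less than $K$, and $0\leq B-\gamma_i+p-2<K$. So if the $i$th bin has $y$ items of the first kind and $z$ of the second, then $y+(p+1)z=p+2$. Since $y\leq p$, this gives $y=z=1$, and the corresponding $\alpha$ and $\beta$ sum to $B-\gamma_i$. Conversely, a matching clearly gives such a placement.

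To make the numbers distinct, put $\Lambda=p^2s+s+1$. Replace the $i$th item $w$ by $\Lambda w+i$ and the $j$th capacity $c$ by $\Lambda c+p^2s+j$. The new items are distinct modulo $\Lambda$, and so are the new capacities. The indices of $p$ items sum to at most $p^2s$, and $p^2s+j<\Lambda$. Hence $p$ items fit in a bin after this change if and only if they did before.

Finally, add the items $1,\ldots,p$ and a bin of capacity $1+\cdots+p$. These are the smallest items and the smallest bin, and that bin can receive only those items. Put $m=s+1$, add $m$ to each item and $pm$ to each capacity, and sort the capacities. The result is an equivalent instance of $p$-packing whose numbers are bounded by a polynomial in $s$ and $B$.
\end{proof}

The next lemma is the reason for including the last bin.

\begin{lemma}\label{lemma:domination}
Let $(T_1,\ldots,T_m)$ be a solution. Then, for all $j$ and all $r\geq0$,
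$$b_m+\sigma_r(W\setminus D)\leq b_j+\sigma_r(W\setminus T_j),$$
with equality for $j=m$.
\end{lemma}
\begin{proof}
Since $T_m=D$, we may assume that $j<m$, so that $T_j\cap D=\emptyset$. We may also assume that $r\leq|W|-p$. Let $X$ consist of the $r$ smallest elements of $W\setminus T_j$. Choose $Y\subseteq T_j$ with $|Y|=|X\cap D|$, and put $X'=(X\setminus D)\cup Y$. This is an $r$-element subset of $W\setminus D$. The sets $D\setminus X$ and $T_j\setminus Y$ have the same size, and each element of $D$ is smaller than each element of $T_j$. Therefore
$$b_m+\wt X'=\wt X+\wt(D\setminus X)+\wt Y\leq\wt X+\wt T_j\leq \wt X+b_j.\qedhere$$
\end{proof}

In the next two subsections we fix an instance of $p$-packing.

\subsection{Odd degree bounds}
Put $u_j=-b_j$ and $U_i=u_1+\cdots+u_i$, with $U_0=0$. Thus $u_1<\cdots<u_m<0$. We define
$$F=\bigoplus_{i=0}^{m-2}t^{U_i}x^i\ \oplus\ t^{U_m+b_m}x^{m-1}E(W\setminus D)\ \oplus\ t^{U_m}x^mE(W).$$
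This polynomial has degree $n=m+2pm$, and $F[m-1]=U_m+b_m=U_{m-1}$. For $r\geq1$ with $m+2r\leq n$ we have
$$F[m+2r-1]=U_m+b_m+\sigma_r(W\setminus D)>F[m+2r]>F[m+2r-2].$$
So the roots of $F$ are the simple roots $u_1,\ldots,u_m$ and the double roots $w/2$ for $w\in W$. Lemma~\ref{lemma:indivisible} applies to each of them. Since $b_m=\wt D$, we also have
\begin{equation}\label{eq:top}
F[n-1-2q]=\infty\quad\text{for }0\leq q<p,\qquad F[n-1-2p]=F[n].
\end{equation}

\begin{prop}\label{prop:odd}
We have $\tdw(F)\leq2p+1$ if and only if the instance has a solution.
\end{prop}
\begin{proof}
Given a solution, put $f_j=1\oplus t^{u_j}xE(T_j)$, which has degree $2p+1$. We claim that $f_1\cdots f_m=F$. The terms in the full expansion of this product are indexed by pairs $(J,X)$ with $J\subseteq\{1,\ldots,m\}$ and $X\subseteq\bigcup_{j\in J}T_j$. Such a term has degree $|J|+2|X|$ and cost $\sum_{j\in J}u_j+\wt X$. If $X\neq\emptyset$ and $|J|\leq m-2$, we can add two indices to $J$ and remove one element of $X$. This preserves the degree and lowers the cost. So we need only consider terms with $X=\emptyset$ or $|J|\geq m-1$.

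In degree $i\leq m-2$ we then have $X=\emptyset$, and the least cost is $U_i$. In degree $m+2r$, with $r\geq0$, we have $|J|=m$, and the least cost is $U_m+\sigma_r(W)$. In degree $m-1+2r$ we have $|J|=m-1$, and the least cost is
$$\min_j\big(U_m+b_j+\sigma_r(W\setminus T_j)\big)=U_m+b_m+\sigma_r(W\setminus D)$$
by Lemma~\ref{lemma:domination}. These are the coefficients of $F$.

Conversely, take a factorization of $F$ with all degrees at most $2p+1$. Fix $j$ and let $g$ be the factor with root $u_j$. Let $h\geq1$ be the number of negative roots of $g$, let $u_i$ be the largest of them, and let $T_j$ be the set of $w\in W$ such that $w/2$ is a root of $g$. By Lemma~\ref{lemma:indivisible}, $\deg g=h+2|T_j|$. The negative roots are simple, so $h-1$ is a vertex of $g$ and
$$g[h-1]=g[\deg g]-u_i-\wt T_j.$$
Selecting $h-1$ in $g$ and the top exponent in every other factor gives
$$F\big[n-1-2|T_j|\big]\leq F[n]+b_i-\wt T_j.$$
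By \eqref{eq:top} we get $|T_j|\geq p$. The bound on $\deg g$ now forces $|T_j|=p$ and $h=1$, so $i=j$. Using \eqref{eq:top} again, we find that $\wt T_j\leq b_j$. Since $h=1$, different $j$ give different factors. Hence the $m$ sets $T_j$ are disjoint, and they form a solution.
\end{proof}

\begin{example}
Let $p=2$, $W=\{4,5,6,7,8,9\}$ and $(b_1,b_2,b_3)=(16,14,9)$. The coefficients of $F$ are
$$(0,-16,-30,-39,-24,-35,-17,-30,-9,-24,0,-17,\infty,-9,\infty,0).$$
The solution $\{7,9\},\{6,8\},\{4,5\}$ expresses $F$ as a product of three quintics. Replacing the capacities by $(18,12,9)$ changes only the coefficient $-16$, which becomes $-18$. The new instance has no solution, so the new polynomial has width greater than five.\exEnd
\end{example}

\subsection{Even degree bounds}
If factors of degree $2p+2$ are allowed, then two negative roots of $F$ can share a factor, and the argument above breaks down. We instead use negative roots of multiplicity two, and keep them apart by means of terms above the Newton polygon.

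We now put $u_j=j-b_j$ and again $U_i=u_1+\cdots+u_i$. We still have $u_1<\cdots<u_m<0$. Let $V=\{u_1,\ldots,u_m\}\cup W$ and define
$$G=E(V)\ \oplus\ \bigoplus_{j=1}^{m-1}t^{U_j+b_j}x^{2j-1}\ \oplus\ t^{U_m+b_m}x^{2m-1}E(W\setminus D).$$
This polynomial has degree $n=2m+2pm$. For $1\leq j\leq m$ we have
\begin{equation}\label{eq:low}
G[2j-1]=U_j+b_j=U_{j-1}+j.
\end{equation}
Each coefficient of odd degree less than $n$ is larger than both of its neighbors. So the roots of $G$ are the double roots $v/2$ for $v\in V$, and Lemma~\ref{lemma:indivisible} applies to each. The equations \eqref{eq:top} hold with $G$ in place of $F$.

\begin{prop}\label{prop:even}
If the instance has a solution, then $\tdw(G)\leq2p+2$. If it has none, then $\tdw(G)\geq2p+4$.
\end{prop}
\begin{proof}
Given a solution, put $V_j=\{u_j\}\cup T_j$ and $f_j=E(V_j)\oplus t^jx$. These polynomials have degree $2p+2$. As $j>u_j/2$, Lemma~\ref{lemma:oddParts} applies. It shows that $f_1\cdots f_m$ has even part $E(V)$, and that its coefficient in degree $2r+1$ is
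$$\min_j\big(j+\sigma_r(V\setminus V_j)\big).$$
Suppose first that $r\leq m-1$. For $j>r$ the expression being minimized is $j+U_r$. For $j\leq r$ it is
$$j+U_{r+1}-u_j=U_{r+1}+b_j>U_{r+1}+b_{r+1}=U_r+r+1.$$
So the minimum is $U_r+r+1=G[2r+1]$. If $r=m-1+q$ with $q\geq1$, the expression is $U_m+b_j+\sigma_q(W\setminus T_j)$, and its minimum is $G[2r+1]$ by Lemma~\ref{lemma:domination}. Thus $f_1\cdots f_m=G$.

Now take a factorization of $G$ with all degrees at most $2p+3$; we will construct a solution. By Lemma~\ref{lemma:indivisible}, the factors $g$ determine a partition of $V$ into sets $V_g$ such that $g$ has the Newton polygon of $E(V_g)$. We have $|V_g|\leq p+1$. The elements of $V_g$ are distinct, so every even exponent up to $\deg g$ is a vertex. Hence the even part of $g$ is $E(V_g)$, and Lemma~\ref{lemma:oddParts} applies to this factorization.

Suppose that $g$ has a term $t^cx^{2i+1}$ with $c<\infty$. Selecting this term and the top term of every other factor gives
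$$G\big[n-1-2(|V_g|-i-1)\big]\leq G[n]-\wt V_g+c.$$
By \eqref{eq:top} we get $|V_g|-i-1\geq p$, and therefore
\begin{equation}\label{eq:block}
i=0,\qquad |V_g|=p+1,\qquad \wt V_g\leq c.
\end{equation}
So the only odd terms of the factors are linear, and Lemma~\ref{lemma:oddParts} gives
\begin{equation}\label{eq:envelope}
G[2r+1]=\min_g\big(g[1]+\sigma_r(V\setminus V_g)\big).
\end{equation}

Fix $1\leq j\leq m$ and let $g$ attain this minimum for $r=j-1$. We claim that $\min V_g=u_j$ and $g[1]=j$.

Suppose that $\min V_g=u_i$ with $i<j$. Then \eqref{eq:low} and \eqref{eq:envelope}, with $r=i-1$, give $g[1]\geq i$. It follows that
$$G[2j-1]\geq i+\sigma_{j-1}(V\setminus\{u_i\})=U_j+b_i>U_j+b_j,$$
contradicting \eqref{eq:low}. So $V_g$ contains none of $u_1,\ldots,u_{j-1}$. Hence $\sigma_{j-1}(V\setminus V_g)=U_{j-1}$, and $g[1]=j$ by \eqref{eq:low}. If also $u_j\notin V_g$, then \eqref{eq:envelope} would give $G[2j+1]\leq U_j+j$. But $G[2j+1]=U_j+j+1$ when $j<m$, and $G[2m+1]>U_m+b_m>U_m+m$. This proves the claim.

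We have found $m$ different factors $g_1,\ldots,g_m$ with $u_j\in V_{g_j}$ and $g_j[1]=j$. The sets $T_j=V_{g_j}\setminus\{u_j\}$ are therefore disjoint subsets of $W$. By \eqref{eq:block}, $|T_j|=p$ and $\wt T_j\leq j-u_j=b_j$. So they form a solution.
\end{proof}

\subsection{Removing infinite coefficients}

\begin{lemma}\label{lemma:finite}
Let $f$ have degree $n\geq1$, and suppose that no two consecutive coefficients among $f[0],\ldots,f[n]$ are infinite. Suppose that the finite ones lie in $[-M,M]$, where $M\geq1$. Put $f^*=(1\oplus t^{(2n+4)M}x)f$. Then $f^*[0],\ldots,f^*[n+1]$ are finite and $\tdw(f^*)=\tdw(f)$.
\end{lemma}
\begin{proof}
For $i\in\supp f$ we have $f^*[i]=f[i]$. For every other $i$ with $0\leq i\leq n+1$ we have $(2n+3)M\leq f^*[i]<\infty$. Clearly $\tdw(f^*)\leq\tdw(f)$.

Let $f^*=g_1\cdots g_s$, so $s\leq n+1$. Replacing one entry of a selection by $0$ gives another selection, and every selection has cost at least $-M$. So in a selection of cost at most $M$, each selected coefficient is at most $2M$. Let $g_j'$ be obtained from $g_j$ by deleting the terms whose coefficients exceed $2M$. The optimal selections with degree in $\supp f$ survive this deletion. On the other hand, every surviving selection has cost at most $2M(n+1)<(2n+3)M$, so its degree lies in $\supp f$. Thus $g_1'\cdots g_s'=f$, and $\tdw(f)\leq\tdw(f^*)$.
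\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The problem is in NP by Lemma~\ref{lemma:NP}. Write $k=2p+1$ or $k=2p+2$ with $p\geq2$. Given an instance of $p$-packing, form $F$ in the first case and $G$ in the second. By Propositions~\ref{prop:odd} and~\ref{prop:even}, this polynomial has width at most $k$ exactly when the instance has a solution. It satisfies the hypotheses of Lemma~\ref{lemma:finite} with an integer $M$ bounded by a polynomial in the unary size of the instance.

Apply that lemma and then substitute $t^Mx$ for $x$. The substitution is an automorphism of $\T[x]$ preserving degrees, so it preserves width. The resulting coefficients are nonnegative integers of polynomial magnitude, and they can be computed in polynomial time. The theorem now follows from Lemma~\ref{lemma:packingHard}.
\end{proof}

\begin{coro}\label{coro:gap}
It is NP-hard to distinguish polynomials of width at most $6$ from polynomials of width at least $8$.
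\end{coro}
\begin{proof}
Take $p=2$ in Lemma~\ref{lemma:packingHard} and Proposition~\ref{prop:even}.
\end{proof}

\section{Polynomials with few roots}

The polynomials of the previous section have one root for each item and each bin. In this section we show that a large number of roots is necessary for hardness.

\begin{theorem}\label{thm:fpt}
There is a computable function $\varphi$ with the following property. Given $k\geq1$ and a polynomial $f$ with $\rho$ distinct roots, one can decide in time $\varphi(k,\rho)\,|f|^{O(1)}$ whether $\tdw(f)\leq k$, and if so find a factorization with all degrees at most $k$.
\end{theorem}

Fix $k$ and the roots $\mu_1,\ldots,\mu_\rho$. The \emph{type} of a factor $g$ is the vector $(\mult_{\mu_i}g)_i\in\N^\rho$. Let $\Theta$ be the set of nonzero vectors in $\N^\rho$ with coordinate sum at most $k$, so $|\Theta|\leq(k+1)^\rho$. For $\tau\in\Theta$, let $P_\tau$ be the polynomial of type $\tau$ whose support consists only of its vertices. Every factor of type $\tau$ agrees with $P_\tau$ at these vertices.

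The proof has two reductions. We first replace all but boundedly many factors by polynomials $P_\tau$. This still leaves too many possibilities for the number of copies of each $P_\tau$, so we then show that large numbers of copies can be exchanged along linear relations between types. Both steps use the following lemma.

\begin{lemma}\label{lemma:proximity}
Let $f=f_1\cdots f_s$ with all degrees at most $k$, let $m\in\supp f$, and let $\lambda\in\R$. Let $r$ be a selection with $r_j\in\init_\lambda(f_j)$ for all $j$ and $|m-\sum_jr_j|\leq k$. Then some optimal selection of degree $m$ differs from $r$ in at most $2k$ entries.
\end{lemma}
\begin{proof}
Choose an optimal selection $e$ of degree $m$ differing from $r$ in as few entries as possible. The nonzero differences $e_j-r_j$ lie in $[-k,k]$, and so does their sum. We order them as follows. When the current partial sum is positive we take a negative difference next, and otherwise we take a positive one. Once the required sign is unavailable, we list the remaining differences, which all have the same sign. All partial sums then lie in $[-k,k]$.

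If there are more than $2k$ nonzero differences, then two partial sums coincide, counting the empty sum. So a nonempty set of these differences sums to zero. Replace $e_j$ by $r_j$ on this set. The degree is unchanged, and the cost does not increase because $r_j$ minimizes $f_j[i]-\lambda i$. This contradicts the choice of $e$.
\end{proof}

\begin{remark}\label{rmk:reference}
For each $m\in\supp f$ there is a $\lambda$ with $f^-(\lambda)\leq m\leq f^+(\lambda)$. Moving the factors one at a time from $f_j^-(\lambda)$ to $f_j^+(\lambda)$ changes the degree by at most $k$ at each step. This produces a selection $r$ as in Lemma~\ref{lemma:proximity} all of whose entries are vertices. Hence every finite coefficient of $f$ is attained by a selection with at most $2k$ entries that are not vertices.
\end{remark}

\begin{lemma}\label{lemma:skeleton}
If $\tdw(f)\leq k$, then
\begin{equation}\label{eq:form}
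f=g_1\cdots g_s\prod_{\tau\in\Theta}P_\tau^{n_\tau}
\end{equation}
for some $n_\tau\in\N$ and some $g_1,\ldots,g_s$ of degree at most $k$, where $s\leq2k(k+1)|\Theta|$.
\end{lemma}
\begin{proof}
Take a factorization with all degrees at most $k$. For each $\tau\in\Theta$ and $0\leq i\leq k$, mark $2k$ factors of type $\tau$ whose $i$th coefficients are smallest. If there are fewer than $2k$ factors of that type, mark them all.

Consider an optimal selection with at most $2k$ entries that are not vertices. Suppose that it uses a non-vertex $i$ in an unmarked factor $g$ of type $\tau$. Then it uses a vertex in at least one factor $g'$ among the $2k$ marked for $(\tau,i)$. Exchange the entries at $g$ and $g'$. The two factors agree at vertices and $g'[i]\leq g[i]$, so we get another optimal selection of the same degree. It has the same number of non-vertex entries, and fewer of them in unmarked factors.

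By repeating this and using Remark~\ref{rmk:reference}, we see that every finite coefficient of $f$ is attained using only vertices in the unmarked factors. So replacing each unmarked factor by the corresponding $P_\tau$ leaves the product unchanged.
\end{proof}

For $\Theta'\subseteq\Theta$ and $a\in\N^{\Theta'}$ we write $P^a=\prod_{\tau\in\Theta'}P_\tau^{a_\tau}$.

\begin{lemma}\label{lemma:exchange}
Let $a,b\in\{0,\ldots,H\}^{\Theta'}$ satisfy $\sum_\tau a_\tau\tau=\sum_\tau b_\tau\tau$, and let $S=\prod_{\tau\in\Theta'}P_\tau^{H+4k}$. Then $SP^a=SP^b$.
\end{lemma}
\begin{proof}
By symmetry it suffices to show that $(SP^b)[m]\leq(SP^a)[m]$ for each $m\in\supp(SP^a)$. Write $SP^a=S_0Q$, where
$$S_0=\prod_{\tau\in\Theta'}P_\tau^{H+2k},\qquad R=\prod_{\tau\in\Theta'}P_\tau^{2k},\qquad Q=RP^a.$$
We regard this as a factorization into copies of the $P_\tau$. Choose $\lambda$ such that $d=m-(S_0Q)^-(\lambda)$ lies between $0$ and $\mult_\lambda S_0+\mult_\lambda Q$. Note that $\mult_\lambda Q\leq\mult_\lambda S_0$.

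We construct a selection $r$. If $d\leq\mult_\lambda S_0$, select $P_\tau^-(\lambda)$ in every factor of $Q$. Otherwise select $P_\tau^+(\lambda)$ in every factor of $Q$. In both cases the degree still needed to reach $m$ lies between $S_0^-(\lambda)$ and $S_0^+(\lambda)$. As in Remark~\ref{rmk:reference}, we can complete $r$ on the factors of $S_0$ so that Lemma~\ref{lemma:proximity} applies. We obtain an optimal selection $e$ of degree $m$ differing from $r$ in at most $2k$ entries.

All copies of a given $P_\tau$ in $Q$ have the same entry in $r$, and $2k$ of them belong to $R$. After permuting the entries of $e$ among these copies, we may assume that $e$ agrees with $r$ on all factors of $P^a$. Together these factors then contribute the term of $P^a$ at the vertex $(P^a)^-(\lambda)$ or $(P^a)^+(\lambda)$. The polynomials $P^a$ and $P^b$ have the same roots with the same multiplicities, so this is also a term of $P^b$. The required in\-equal\-ity follows.
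\end{proof}

\begin{prop}\label{prop:normalForm}
Put $H=\rho!\,k^\rho$ and $L=2H+4k$. If $\tdw(f)\leq k$, then $f$ has a factorization as in Lemma~\ref{lemma:skeleton} in which the vectors $\tau$ with $n_\tau\geq L$ are linearly independent.
\end{prop}
\begin{proof}
Call $\tau$ \emph{large} if $n_\tau\geq L$, and choose a factorization as in Lemma~\ref{lemma:skeleton} with as few large types as possible. Suppose that they are dependent, and let $\Theta'$ be a minimal dependent subset. Cramer's rule gives a nonzero integer relation on $\Theta'$ whose coefficients have absolute value at most $H$. Write it as $\sum a_\tau\tau=\sum b_\tau\tau$, where $a,b\in\N^{\Theta'}$ have disjoint supports. Both $a$ and $b$ are nonzero, since types are nonzero vectors with nonnegative entries.

As long as all types in $\Theta'$ are large, we have $n_\tau\geq H+4k+a_\tau$ for $\tau\in\Theta'$. So Lemma~\ref{lemma:exchange} lets us replace each of these $n_\tau$ by $n_\tau-a_\tau+b_\tau$ without changing the product. Repeat this until some type in $\Theta'$ is no longer large. No new type becomes large in the process, which contradicts our choice.
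\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
We search for a factorization as in Proposition~\ref{prop:normalForm}. We enumerate the number $s$, the types of $g_1,\ldots,g_s$, the linearly independent set of large types, and the values $n_\tau<L$ for the other types. The number of choices is bounded by a computable function of $k$ and $\rho$. The types of all the factors must sum to $(\mult_{\mu_i}f)_i$. By linear independence, this equation has at most one solution for the remaining $n_\tau$. We discard the choice unless there is a solution in nonnegative integers.

Now compute $S=\prod_\tau P_\tau^{n_\tau}$, and let $d=\deg f-\deg S$, so $d\leq ks$. For $0\leq i\leq d$ put
$$h_i=\max_{j\in\supp S}\big(f[i+j]-S[j]\big)\in\Q\cup\{\infty\}.$$
A polynomial $g$ of degree at most $d$ satisfies $gS\geq f$ if and only if $g[i]\geq h_i$ for all $0\leq i\leq d$. Call a set $I\subseteq\{i:h_i<\infty\}$ \emph{sufficient} if for each $m\in\supp f$ there is an $i\in I$ with $h_i+S[m-i]=f[m]$. Then $gS=f$ if and only if $g[i]\geq h_i$ for all $0\leq i\leq d$, with equality on some sufficient set.

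We enumerate the sufficient sets $I$, the supports of $g_1,\ldots,g_s$ with the chosen degrees, and one selection of degree $i$ for each $i\in I$. Again the number of choices is bounded in terms of $k$ and $\rho$. We discard supports that admit a selection of a degree $i$ with $h_i=\infty$. It remains to require that each $g_j$ is normalized, that every selection of degree $i$ has cost at least $h_i$, and that equality holds for the chosen selections. This is a linear system whose numbers of variables and constraints are bounded in terms of $k$ and $\rho$.

Any solution of one of these systems gives a factorization of $f$ with all degrees at most $k$. If $\tdw(f)\leq k$, then one of them has a solution by Proposition~\ref{prop:normalForm}. All numbers that occur have bit size polynomial in $|f|$, which gives the stated running time.
\end{proof}

\begin{remark}\label{rmk:smallCoefficients}
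Suppose that the finite coefficients of a polynomial, before normalization, lie in $\{0,\ldots,M\}$. Along each edge of nonzero slope, the height of its Newton polygon changes by at least one. There are therefore at most $M$ negative roots and at most $M$ positive roots, so $\rho\leq2M+1$. Thus Corollary~\ref{intro:boolean} follows from Theorem~\ref{thm:fpt}. For a Boolean polynomial it does not matter whether we require the factors to be Boolean, because replacing all finite coefficients by $0$ respects products and degrees.
\end{remark}

\section{Factors of degree at most two}

We end with the smallest values of $k$. Here the roots determine how they are to be grouped into factors, so there is no packing problem to solve.

\begin{prop}\label{prop:quadratic}
For $k\in\{1,2\}$ one can decide in polynomial time whether $\tdw(f)\leq k$.
\end{prop}
\begin{proof}
For $k=1$ we compare $f$ with the product of the $1\oplus t^\mu x$ over its roots $\mu$, counted with multiplicity.

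Let $k=2$. Let $A$ be the product of the $1\oplus t^\mu x$ over the distinct roots of odd multiplicity. Let $V=\{v_1,\ldots,v_s\}$ be the multiset containing $\lfloor\frac12\mult_\mu f\rfloor$ copies of $2\mu$ for each root $\mu$. If $c\leq v/2$, then
$$1\oplus t^cx\oplus t^vx^2=(1\oplus t^cx)(1\oplus t^{v-c}x).$$
Given a factorization with all degrees at most two, we can split such quadratics and then multiply linear factors with equal roots in pairs. So $\tdw(f)\leq2$ if and only if there are $c_i\in[v_i/2,\infty]$ such that $f=A\prod_i(1\oplus t^{c_i}x\oplus t^{v_i}x^2)$. By Lemma~\ref{lemma:oddParts}, this product equals
$$\Phi(c)=A\,E(V)\oplus\bigoplus_{i=1}^st^{c_i}g_i,\qquad\text{where }g_i=xA\,E(V\setminus\{v_i\}).$$

Let $c_i^*$ be the least element of $[v_i/2,\infty]$ with $t^{c_i^*}g_i\geq f$. If $\Phi(c)=f$, then $A\,E(V)\geq f$ and $c_i\geq c_i^*$ for all $i$. Hence $f\leq\Phi(c^*)\leq\Phi(c)=f$. So it is enough to compute $c^*$ and test whether $\Phi(c^*)=f$.
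\end{proof}

\begin{remark}
Our reduction needs one bin and two items in each factor, and this takes degree at least $1+2+2=5$. Example~\ref{ex:cubic} shows that distinct roots can already be forced into one factor when $k=3$, so the proof of Proposition~\ref{prop:quadratic} does not extend directly either. The fixed values $k=3$ and $k=4$ remain open.
\end{remark}

\end{document}
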